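\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Kummer surfaces in all characteristics]{Kummer surfaces with group schemes in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the K3 surfaces that are birational to a quotient, with rational singularities, of a product of two curves by a group scheme of height one. For $\mu_p$ they exist exactly for $p\leq 19$. They are the supersingular K3 surfaces with Artin invariant at most $3,4,3,2$ for $p=2,3,5,7$, and with Artin invariant one for the other four primes. For $\alpha_p$ they exist exactly for $p\leq 3$. For $\mu_2$ the hypothesis on singularities is automatic. For the self-product of the cuspidal cubic we treat all finite group schemes, with no hypothesis on singularities.
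\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

In odd characteristic, the Kummer surfaces of supersingular abelian surfaces are exactly the supersingular K3 surfaces with Artin invariant $\sigma\leq 2$ (Ogus \cite{Og79}). In characteristic two the sign involution yields no supersingular K3 surface. Schr\"oer \cite{Sch} found a substitute, in which the group scheme $\alpha_2$ acts on the self-product of the cuspidal cubic $C$. Shimada and Zhang \cite{SZ} proved that this gives all surfaces with $\sigma\leq 2$.

Kond\=o and Schr\"oer \cite{KS} replaced $\alpha_2$ by $\mu_2$. Their main theorem says that a K3 surface in characteristic two is the minimal resolution of some $(C\times C)/\mu_2$ if and only if it contains a certain configuration of thirty $(-2)$-curves, if and only if it is supersingular with $\sigma\leq 3$. Matsumoto \cite{Mat} later placed both constructions in a theory of inseparable Kummer surfaces, again in characteristic two, whose coverings need not be products.

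In this paper we extend the theorem of Kond\=o and Schr\"oer to all characteristics and all curves. Let $G$ be a finite group scheme of height one over an algebraically closed field $k$ of characteristic $p>0$. We call a K3 surface $X$ a \emph{Kummer surface with group scheme $G$} if $G$ acts faithfully on a product $D_1\times D_2$ of integral proper curves, such that the normalization of $(D_1\times D_2)/G$ has only rational singularities and is birational to $X$. The surfaces of \cite{Sch} and \cite{KS} are of this kind.

\begin{maintheorem}
(See Thm.\ \ref{main}.)
A K3 surface $X$ is a Kummer surface with group scheme $G$ if and only if $G$ is $\mu_p$ or $\alpha_p$, and $X$ is supersingular with Artin invariant at most the number in the following table. A dash means that there is no such surface.
$$
\begin{array}{lccccccccc}
\toprule
p & 2&3&5&7&11&13&17&19&\geq 23\\
\midrule
\mu_p & 3&4&3&2&1&1&1&1&-\\
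\alpha_p & 2&1&-&-&-&-&-&-&-\\
\bottomrule
\end{array}
$$
\end{maintheorem}

In characteristic two we show that each geometric condition of \cite{KS} can be weakened. One may allow arbitrary curves, or an arbitrary group scheme, and six of the thirty curves are not needed.

\begin{maintheorem}
(See Thm.\ \ref{two} and \ref{cuspidal}.)
For a K3 surface $X$ in characteristic $p=2$, the following conditions are equivalent:
\begin{enumerate}
\item It is birational to $(D_1\times D_2)/\mu_2$ for some integral proper curves $D_1,D_2$.
\item It is birational to $(C\times C)/G$ for some finite group scheme $G$.
\item It contains the twenty-four $(-2)$-curves of a double Kummer pencil.
\item It is supersingular with $\sigma\leq 3$.
\end{enumerate}
For $p\neq 2$, condition (2) holds if and only if $p=3$ and $X$ is supersingular with $\sigma=1$.
\end{maintheorem}

The hypothesis on singularities cannot be dropped from the first theorem, see the end of Section \ref{Characterization}. Beyond the cases in the second theorem, we do not classify quotients with irrational singularities, or quotients by group schemes of larger height.

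The complex counterpart of the first theorem is the study of K3 surfaces birational to cyclic quotients of products of curves, by Garbagnati and Penegini \cite{GP}; see also Kond\=o \cite{Kon} for order five. Our Kummer surfaces are Zariski surfaces, a property that was known for $p=5$ and $\sigma\leq3$ by Pho and Shimada \cite{PS}. Inseparable base change of elliptic surfaces, which we use for $p=5,7$, was applied to Zariski K3 surfaces by Katsura and Schütt \cite{KaS}.

\medskip
The plan is the following. Section \ref{Coverings} translates the definition into a numerical condition. From it we derive the upper bounds for $\mu_p$ in Section \ref{Bounds}. In Section \ref{Fibrations} we show that every surface within these bounds occurs. Section \ref{Characterization} treats $\alpha_p$ and completes the first theorem. The second theorem is proved in Sections \ref{Two} and \ref{Cuspidal}.

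%===========================================================
\section{Diagonal actions and inseparable coverings}
\label{Coverings}

Throughout, $k$ is algebraically closed, of characteristic $p>0$ unless stated otherwise. We use the following facts on K3 surfaces.
\begin{enumerate}
\item[(F1)] A unirational K3 surface is supersingular, that is, has Picard number $22$ (Shioda \cite{Shi}). The Picard lattice of a supersingular K3 surface is $p$-elementary, of discriminant $-p^{2\sigma}$ with $1\leq\sigma\leq10$. For odd $p$, an even $p$-elementary lattice of signature $(1,21)$ is determined by its discriminant (Rudakov and Shafarevich \cite{RS}, Sections 1 and 8).
\item[(F2)] If two K3 surfaces have isometric Picard lattices, then some isometry matches the classes of $(-2)$-curves (\cite{RS}, Section 3; \cite{KS}, proof of Lemma 5.1).
\item[(F3)] For odd $p$ there is only one supersingular K3 surface with $\sigma=1$ (Ogus \cite{Og79}). For $p\geq5$, those with Artin invariant $\sigma$ are classified by periods in a variety of dimension $\sigma-1$ (Ogus \cite{Og83}). So each descends to an algebraically closed field of transcendence degree at most $\sigma-1$ over the prime field.
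\end{enumerate}

Let $G$ be of height one, acting faithfully on $D_1\times D_2$. Write $Z$ for the normalization of the quotient, and assume that $Z$ is birational to a K3 surface $X$. A K3 surface dominates no irrational curve, so the $D_i$ are rational, say with function fields $k(u)$ and $k(v)$. In particular $X$ is supersingular. Every vector field on $D_1\times D_2$ has the form $P(u)\partial_u+Q(v)\partial_v$.

\begin{lemma}
\label{lie}
Let $\mathfrak g$ be a $k$-vector space of such vector fields. Then $\mathfrak g$ acts trivially on one factor, or has generic rank two, or is a line acting non-trivially on both factors.
\end{lemma}

\begin{proof}
If the first two cases fail, some member has $P,Q\neq0$. Any other member satisfies $\tilde P/P=\tilde Q/Q$, and this function lies in $k(u)\cap k(v)=k$.
\end{proof}

In the first two cases the quotient is rational. So $G$ is $\mu_p$ or $\alpha_p$, acting non-trivially on both factors. Set $x=u^p$ and $y=v^p$. For $\mu_p$, let $z$ be the product of eigenfunctions in $k(u)$ and $k(v)$ of weights $1$ and $-1$. For $\alpha_p$, let $z$ be the sum of functions in $k(u)$ and $k(v)$ that the vector field sends to $1$ and $-1$. Then $Z$ is the normalization of $\PP^1\times\PP^1$ in the field $k(x,y,z)$, where
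\begin{equation}
\label{cover}
z^p=f(x)g(y)\quad (G=\mu_p),\qquad z^p=f(x)+g(y)\quad(G=\alpha_p),
\end{equation}
and the rational functions $f,g$ are not $p$-th powers. Conversely, all such equations arise, because a rational action on a curve has a projective model (Brion \cite{Bri}, Corollary 3.3).

For $G=\mu_p$, let $x_1,\ldots,x_m\in\PP^1$ be the points where the order $a_i$ of $f$ is prime to $p$. For $G=\alpha_p$, we subtract $p$-th powers so that all poles $x_1,\ldots,x_m$ of $f$ have orders $h_i$ prime to $p$. For $0\leq r<p$ define the integers
$$
A_r=\sum_i\Big\langle\frac{ra_i}{p}\Big\rangle\quad(G=\mu_p),\qquad
A_r=\sum_i\Big\lceil\frac{rh_i}{p}\Big\rceil\quad(G=\alpha_p),
$$
where $\langle\ \rangle$ is the fractional part. They are positive for $r\neq0$. In the same way $g$ gives points $y_1,\ldots,y_n$ and integers $B_r$; for $G=\mu_p$ we write $b_j$ for its orders. We call the lines $x=x_i$ and $y=y_j$ \emph{special}.

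\begin{proposition}
\label{criterion}
The direct image of $\O_Z$ on $\PP^1\times\PP^1$ is $\bigoplus_{r=0}^{p-1}\O(-A_r,-B_r)$. The geometric genera of the singularities of $Z$ add up to $\sum_{r\neq0}(A_r-1)(B_r-1)-1$. In particular, $Z$ has only rational singularities if and only if
\begin{equation}
\label{star}
\sum_{r=1}^{p-1}(A_r-1)(B_r-1)=1.
\end{equation}
\end{proposition}

\begin{proof}
We argue as for tame cyclic coverings (Esnault and Viehweg \cite{EV}, \S3). The direct image is reflexive, so it can be computed in codimension one. Along a special line, $z^p$ has valuation prime to $p$. Hence a sum $\sum\varphi_rz^r$ with $\varphi_r\in k(x,y)$ is integral there if and only if each term is.

Away from the special lines we may, in the multiplicative case, locally rescale $z$ so that $z^p$ is a unit. Then \eqref{cover} defines a hypersurface that is singular only where both $df/f$ and $dg/g$ vanish, respectively both $df$ and $dg$. This hypersurface is normal. So the direct image is a sum of invertible sheaves spanned generically by the $z^r$, with the stated bidegrees.

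It follows that $h^2(\O_Z)$ is the left side of \eqref{star}. A resolution of $Z$ has $h^1(\O)=0$ and $h^2(\O)=1$, and the Leray spectral sequence gives the rest.
\end{proof}

\begin{lemma}
\label{local}
Let $G=\mu_p$, and let $L_i,L'_j\subset Z$ be the reduced preimages of the special lines. The singularities of $Z$ are the following.
\begin{enumerate}
\item At $L_i\cap L_j'$ there is a toric singularity whose exceptional curves span a lattice of discriminant $\pm p$. The divisor $cL_i+c'L'_j$ is Cartier there if and only if $(c,c')$ is a multiple of $(a_i,b_j)$ modulo $p$.
\item Over a pair of zeros of $df/f$ and $dg/g$, of orders $e-1$ and $e'-1$, there is the singularity $z^p=x^e+y^{e'}$. Here $e,e'$ are prime to $p$, and we have $\sum(e-1)=m-2$ and $\sum(e'-1)=n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point of a special line we can absorb units into a formal coordinate. Then $Z$ is the normalization of $z^p=x^{a_i}y^{b_j}$ at a crossing, and is smooth elsewhere. This gives (1).

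The form $df/f$ has exactly $m$ poles, all simple, hence $m-2$ zeros. At a zero, $f$ is a $p$-th power times $1+x^e$ with $p\nmid e$, in a suitable formal coordinate. The same holds for $g$. Now $(z-1)^p=x^e+y^{e'}(1+x^e)$, and we absorb the unit into $y$.
\end{proof}

%===========================================================
\section{Bounds for the Artin invariant}
\label{Bounds}

In this section $G=\mu_p$ and $Z$ has only rational singularities. Let $\tilde X\ra Z$ be the minimal resolution, and $R$ the lattice spanned by the exceptional curves over the points in Lemma \ref{local} (2). We read the index $r$ modulo $p$. Then $A_r+A_{-r}=m$ and $B_r+B_{-r}=n$ for $r\neq0$. By \eqref{star} there is a unique index $r_0\neq0$ with $A_{r_0}=B_{r_0}=2$, and every other $r\neq0$ has $A_r=1$ or $B_r=1$.

For $p=2$ this means $m=n=4$. Then $e=e'=3$ in Lemma \ref{local}, so $R=D_4$. For odd $p$, the index $-r_0$ gives $(m-3)(n-3)=0$. After interchanging the factors we have $m=3$ and $n\geq3$.

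\begin{proposition}
\label{rank}
For odd $p$, the lattice $R$ has rank $(p-1)(n-2)\leq21$, and its discriminant divides $p^{n-2}$.
\end{proposition}

\begin{proof}
The form $df/f$ has one simple zero, so the singularities in question are $z^p=x^2+y^{e}$. Being rational, they are of type $A_{p-1}$ with $e=2$, of type $E_6$ with $(p,e)=(3,4)$, or of type $E_8$ with $(p,e)=(3,5),(5,3)$. Each has rank $(p-1)(e-1)$ and discriminant dividing $p$.

By duality, a non-zero section of $\omega_Z$ is given by projecting the direct image of $\O_Z$ onto its summand $\O(-A_{r_0},-B_{r_0})=\omega_{\PP^1\times\PP^1}$. Away from the special lines, $\O_Z$ is locally $\O[z]/(z^p-h)$ with $h$ a unit, and the functional ``coefficient of $z^{r_0}$'' generates its dual module. So the canonical divisor of $\tilde X$ lies over the special lines. Its support is the exceptional locus of $\tilde X\ra X$. Hence the negative definite lattice $R$ embeds into $\Pic(X)$.
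\end{proof}

\begin{proposition}
\label{points}
We have $p\leq19$. Moreover $n\leq6,5,4$ for $p=3,5,7$, and $n=3$ for $p\geq11$.
\end{proposition}

\begin{proof}
Proposition \ref{rank} settles $p\geq13$. It also gives $n\leq5$ for $p=7$, and $n\leq4$ for $p=11$. For $p=3$, the equation $B_{r_0}=2$ gives $n\leq6$.

Let $p\geq5$. One of $A_r,A_{-r}$ equals $2$, hence
\begin{equation}
\label{definite}
\{B_r,B_{-r}\}=\{1,n-1\}\quad\text{for all } r\neq0,\pm r_0.
\end{equation}
Choose $r$ with $B_r=1$. The least positive residues of the $rb_j$ then form a partition of $p$ into $n$ parts. This gives $n\leq5$ for $p=5$.

Suppose $(p,n)=(7,5)$. The partition is $(1,1,1,1,3)$ or $(1,1,1,2,2)$. In both cases $B_{2r}$ and $B_{3r}$ lie in $\{2,3\}$. This contradicts \eqref{definite}, because $2r\neq\pm3r$.

Suppose $(p,n)=(11,4)$. The table lists the eleven partitions. Those in one row are multiples of each other modulo $11$, so we may assume that ours is the first in its row. The last column gives two values of $l$ with $B_{lr}=2$.
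$$
\begin{array}{lll|l}
(1,1,1,8)&(2,2,2,5)&(2,3,3,3)&4,\ 5\\
(1,1,2,7)&(2,2,3,4)&&3,\ 4\\
(1,1,3,6)&(1,2,2,6)&(1,2,4,4)&3,\ 5\\
(1,1,4,5)&(1,3,3,4)&&2,\ 4\\
(1,2,3,5)&&&2,\ 3
\end{array}
$$
Each row contradicts \eqref{definite}.
\end{proof}

\begin{proposition}
\label{sigma}
The Artin invariant of $X$ satisfies $\sigma\leq n-2$ for odd $p$, and $\sigma\leq3$ for $p=2$.
\end{proposition}

\begin{proof}
Let $M\subset\Pic(\tilde X)$ be spanned by the exceptional curves of $\tilde X\ra Z$ and the pullbacks of the two rulings. It has finite index, because $Z\ra\PP^1\times\PP^1$ is purely inseparable. The two pullbacks have intersection number $p$, so
$$
|\operatorname{disc}M|=p^{2+mn}\,|\operatorname{disc}R|.
$$
Classes in $M$ push forward to Cartier classes on $Z$. By Lemma \ref{local}, a divisor $\sum c_iL_i+\sum c'_jL'_j$ is Cartier only if the vector $(c_i,c_j')_{i,j}$ is a multiple of $(a_i,b_j)_{i,j}$ modulo $p$. So $M$ has index at least $p^{m+n-1}$. Blowing up changes the discriminant only by a sign, hence
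$$
p^{2\sigma}\leq p^{2+mn-2(m+n-1)}|\operatorname{disc}R|=p^{(m-2)(n-2)}|\operatorname{disc}R|.
$$
The right side is at most $p^{2(n-2)}$ for odd $p$, and equals $2^6$ for $p=2$.
\end{proof}

%===========================================================
\section{Constructions with genus-one fibrations}
\label{Fibrations}

We now show, for odd $p$, that every supersingular K3 surface within these bounds is a Kummer surface with group scheme $\mu_p$. For $p=3,5,7$ set $d=6,4,3$, respectively.

\begin{lemma}
\label{family}
Let $g$ be a polynomial of degree $d$ whose roots have multiplicity at most two. A K3 surface birational to
\begin{equation}
\label{hyper}
x^2=1+g(y)z^p
\end{equation}
is a Kummer surface with group scheme $\mu_p$.
\end{lemma}

\begin{proof}
The equation reads $z^p=(x^2-1)/g(y)$. For $0<r<p/2$ we have $A_r=1$, $A_{-r}=2$ and $B_{-r}=\lceil rd/p\rceil$. The last number is $2$ for $r=(p-1)/2$, and $1$ for smaller $r$. So \eqref{star} holds.
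\end{proof}

\begin{proposition}
\label{three}
For $p=3$, every supersingular K3 surface $X$ with $\sigma\leq4$ has an equation as in Lemma \ref{family}.
\end{proposition}

\begin{proof}
Set $e=4-\sigma$, and consider the negative definite root lattice $E_6^{\oplus e}\oplus A_2^{\oplus(10-3e)}$. Adjoin a dual vector whose class is non-zero precisely in all copies of $E_6$ and in $6-2e$ copies of $A_2$. Its coset has minimal norm $\frac43e+\frac23(6-2e)=4$. So we get an even overlattice $W$ of index three without new roots. It is $3$-elementary of discriminant $3^{2\sigma}$.

By (F1), $\Pic(X)$ is the sum of $W$ and a hyperbolic plane. Thus $X$ has a jacobian genus-one fibration whose reducible fibers are given by the above root lattice, with a section $P$ of order three. The Euler numbers of these fibers add up to at least $8e+3(10-3e)>24$, so the fibration is quasielliptic. We refer to Ito \cite{Ito92} for such fibrations. The height formula reads $0=4+2(P\cdot O)-4$, so $P$ is disjoint from the zero section $O$.

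Take a minimal Weierstrass equation $\eta^2=\xi^3+h(y)$ with $\deg h\leq12$. The coordinates of $P$ are polynomials of degrees at most $4$ and $6$. Translating $\xi$ by the first of them gives $\eta^2=\xi^3+g(y)^2$. After a coordinate change on the base, $\deg g=6$. By minimality $g$ has no triple root. Now put $x=\eta/g$ and $z=\xi/g$.
\end{proof}

\begin{proposition}
\label{fiveseven}
For $p=5,7$, every supersingular K3 surface $X$ with $\sigma\leq d-1$ has an equation as in Lemma \ref{family}.
\end{proposition}

\begin{proof}
For $g$ monic of degree $d$, let $E_g$ be the elliptic curve $x^2=g(y)+s$ over $k(s)$. If $g=y^4+\alpha y^2+\beta y+\gamma$, it has the Weierstrass equation
$$
\eta^2=\xi(\xi-\alpha)^2-4(\gamma+s)\xi+\beta^2.
$$
Comparing Weierstrass equations, one sees that up to scaling $s$ the $E_g$ are exactly the generic fibers of the rational elliptic surfaces whose fiber at infinity is $\III^*$ for $d=4$, and $\II^*$ for $d=3$.

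With $w=1/z$, and after rescaling $x$, equation \eqref{hyper} becomes $x^2=w(g(y)+w^p)$. As a curve over $k(w)$ it has rational points at the roots of $g$. So it is the quadratic twist by $w$ of the pullback of $E_g$ along $s=w^p$. Write $X_g$ for the associated elliptic surface.

We first produce one $X_g$ with the given Artin invariant, over a large algebraically closed field. Set $e=d-1-\sigma$. For $\sigma=1$ take $g=y^2(y-1)^{d-2}$. For $\sigma\geq2$ we have $e\leq1$. Then take $g$ whose critical values are $0$, counted $e$ times, and algebraically independent elements $c_1,\ldots,c_\sigma$. This is possible because $p>d$: on polynomials $y^d+(\text{terms of degree}\leq d-2)$, the symmetric functions of the critical values define a weighted homogeneous self-map of affine $(d-1)$-space that vanishes only at $y^d$, hence is surjective.

The finite singular fibers of $E_g$ are $\I_e$ at $s=0$ and $\sigma$ fibers $\I_1$. So the singular fibers of $X_g$ are
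\begin{equation}
\label{fibers}
\I^*_{pe},\qquad \sigma\text{ fibers }\I_p,\qquad \III\ \ (p=5)\quad\text{or}\quad \IV\ \ (p=7).
\end{equation}
Their Euler numbers add up to $24$, so $X_g$ is a K3 surface. Here $n=d+1-e$, and by Lemma \ref{family} and Proposition \ref{sigma} its Artin invariant is at most $\sigma$. On the other hand, the $c_i/c_1$ are $p$-th powers of cross-ratios of the positions of the singular fibers. They lie in every algebraically closed field of definition of $X_g$, since the fibration descends along with the surface. By (F3) the Artin invariant equals $\sigma$.

We return to $X$. By (F1) and (F2) it has a jacobian elliptic fibration whose reducible fibers have the same intersection matrices as those in \eqref{fibers}. Counting Euler numbers, we find that the singular fibers are as in \eqref{fibers}, except that $\III$ might be replaced by $\I_2,\I_1$, or $\IV$ by $\I_3,\I_1$.

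We claim that the $j$-map is inseparable. Suppose that it is separable, of degree $N$. Let $\nu$ be the number of points over $0,1728,\infty$ whose ramification index is prime to $p$. The Hurwitz formula gives $2N-2\geq3N-\nu$, that is, $\nu\geq N+2$. The ramification indices over $0$ are divisible by three except at a fiber $\IV$. Those over $1728$ are even except at a fiber $\III$. In the case of \eqref{fibers} we thus get $N=15$ and $\nu\leq5+8$, or $N=14$ and $\nu\leq5+7$. In the other case we get $N=18$ and $\nu\leq6+9+2$. All of these are impossible.

So all pole orders of $j$ are divisible by $p$, and the fibers are as in \eqref{fibers}. Choose a coordinate $w$ with the first fiber at $0$ and the last at $\infty$, and write $j=j_1(w^p)$. Then $j_1(s)$ has degree $d-1$ and no pole at infinity. At finite places, the zeros of $j_1$ have orders divisible by three, and those of $j_1-1728$ have even orders. Hence an elliptic curve over $k(s)$ with invariant $j_1$ has a quadratic twist $E$ that is semistable at all finite places. The finite fibers of $E$ contribute $d-1$ to the Euler number. So the surface is rational, and its fiber at infinity is $\III^*$ or $\II^*$. After scaling we have $E=E_g$ for some $g$, which has no triple root by semistability at $s=0$.

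The generic fiber of $X$ is a quadratic twist of the pullback of $E$, and its only finite additive place is $w=0$. Therefore $X=X_g$.
\end{proof}

\begin{proposition}
\label{large}
For $11\leq p\leq19$, the supersingular K3 surface with $\sigma=1$ is a Kummer surface with group scheme $\mu_p$.
\end{proposition}

\begin{proof}
By Section \ref{Bounds} and (F3), it suffices to exhibit one Kummer surface. For $p=11,13,17$ take $(i,l)=(1,5),(2,7),(1,7)$, so that $p=3l-4i$, and consider
$$
\eta^2+z^i\eta=\xi^3+z^l\xi.
$$
The discriminant is $-z^{4i}(64z^p+27)$. As a form of degree $24$ it vanishes to order less than $12$ at $0$ and $\infty$, and the remaining singular fiber is multiplicative. So this is an elliptic K3 surface. With $x=\eta/z^i$ and $y=\xi^2/z^l$ we have $\xi=z^{2i-l}x(x+1)/(y+1)$, hence
\begin{equation}
\label{eleven}
z^p=\frac{x^2(x+1)^2}{y(y+1)^2}.
\end{equation}
The orders are $(a_i)=(2,2,-4)$ and $(b_j)=(-1,-2,3)$. We have $A_r=2$ exactly for $r/p\in(\frac14,\frac12)\cup(\frac34,1)$, and $B_r=2$ exactly for $r/p\in(0,\frac13)\cup(\frac12,\frac23)$. For our three primes there is precisely one integer between $p/4$ and $p/3$, so \eqref{star} holds.

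For $p=19$ we use the weights $(3,4,5,7)$, which occur in Reid's list of K3 hypersurfaces. Consider the surface
$$
\xi^2+\xi\eta^3+\eta\zeta^4+\zeta=0.
$$
Call its terms $M_1,\ldots,M_4$. Then $M_1^7M_2^5M_3^4M_4^3=(\xi\eta\zeta)^{19}$, and the $M_i/(\xi\eta\zeta)$ generate the group of Laurent monomials. Put $h=M_1+M_2$. The functions $x=M_1/h$, $y=-M_3/h$, $z=\xi\eta\zeta/h$ identify the open set $\xi\eta\zeta h\neq0$ with the part of
\begin{equation}
\label{nineteen}
z^{19}=x^7(1-x)^5\,y^4(y-1)^3
\end{equation}
away from the special lines. By Lemma \ref{local} this part has one singularity, of type $A_{18}$.

Our surface is an affine chart of the double plane branched along the sextic $\eta^6-4\eta\zeta^4w-4\zeta w^5$. On the coordinate lines, the sextic is singular only at $\eta=w=0$, where it has a node. Any other singular point of the double plane satisfies $2\xi+\eta^3=0$, so $h=-\xi^2\neq0$ there. Thus the resolution is a K3 surface.

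Finally, $A_r+B_r=1+\sum_{c\in\{3,4,5,7\}}\langle rc/19\rangle$. This equals $2$ for $r=1$, and $3$ for $2\leq r\leq9$. By symmetry it equals $4$ only for $r=-1$, so \eqref{star} holds.
\end{proof}

%===========================================================
\section{Characterization in arbitrary characteristic}
\label{Characterization}

It remains to treat the additive group scheme.

\begin{proposition}
\label{additive}
The Kummer surfaces with group scheme $\alpha_p$ are the supersingular K3 surfaces with $p=2$ and $\sigma\leq2$, or with $p=3$ and $\sigma=1$.
\end{proposition}

\begin{proof}
Now $A_r$ and $B_r$ are non-decreasing in $r$. So \eqref{star} forces $A_{p-1}=B_{p-1}=2$.

Let $p=2$. Then $f$ has two simple poles or one triple pole, and $df$ has a single zero, of order two. Put this zero at infinity. The vector field on $D_1$ then has the form $(\lambda_4u^4+\lambda_2u^2+\lambda_0)\partial_u$ with $\lambda_4\neq0$, and likewise on $D_2$. Up to affine substitutions these are the vector fields on $C\times C$ studied in \cite{Sch}. The resulting K3 quotients have rational double points, and they are exactly the surfaces with $\sigma\leq2$, by \cite{Sch} and \cite{SZ}.

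Let $p$ be odd. We may assume $A_{p-2}=1$. Then $f$ has a single pole, of order $h\geq2$ with $h(p-2)\leq p$. So $p=3$ and $h=2$. From $B_2=2$ we see that $g$ has one double pole or two simple poles. The first case gives the rational surface $z^3=x^2+y^2$. The second gives $z^3=x^2+y+y^{-1}$, which satisfies \eqref{star}. Its Weierstrass equation is $\eta^2=\xi^3-y^5-y^7$. This is a quasielliptic K3 surface with two fibers $\II^*$ and two fibers $\IV$, so $\sigma=1$. We conclude by (F3).
\end{proof}

\begin{theorem}
\label{main}
Let $G$ be of height one. A K3 surface is a Kummer surface with group scheme $G$ if and only if $G$ is $\mu_p$ or $\alpha_p$, and the surface is supersingular with Artin invariant bounded as in the table of the introduction.
\end{theorem}

\begin{proof}
Lemma \ref{lie} leaves only $\mu_p$ and $\alpha_p$, and the latter is Proposition \ref{additive}. For $\mu_p$, the bounds are Propositions \ref{points} and \ref{sigma}. The converse follows for odd $p$ from Section \ref{Fibrations}. For $p=2$ it is \cite{KS}, Theorem 5.2: every supersingular K3 surface with $\sigma\leq3$ is the minimal resolution of a quotient $(C\times C)/\mu_2$ with singularities $16A_1+D_4$.
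\end{proof}

Without the hypothesis on singularities there is no bound on $p$. Indeed, let $p\equiv3$ modulo $4$, and consider $z^p=(x^2-1)/(y^4+1)$. As a curve over $k(z)$, this is $x^2=z^py^4+(z+1)^p$. It has rational points where $y^4=-1$, and its Weierstrass equation is $\eta^2=\xi^3+z^3(z+1)^3\xi$. The latter defines a K3 surface.

%===========================================================
\section{Configurations of curves in characteristic two}
\label{Two}

A \emph{double Kummer pencil} consists of twenty-four $(-2)$-curves $C_i$, $C_j'$, $E_{ij}$ with $1\leq i,j\leq4$, such that $C_i\cdot E_{ij}=C_j'\cdot E_{ij}=1$ and all other pairs are disjoint.

\begin{theorem}
\label{two}
For a K3 surface $X$ in characteristic two, the following conditions are equivalent:
\begin{enumerate}
\item It is birational to $(D_1\times D_2)/\mu_2$ for some integral proper curves $D_1,D_2$.
\item It contains a double Kummer pencil.
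\item It is supersingular with $\sigma\leq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). By Proposition \ref{sigma} it suffices to prove \eqref{star}. Put $\gamma=(A_1-1)(B_1-1)$. The singularities in Lemma \ref{local} (2) have the form $z^2=x^{2a+1}+y^{2b+1}$, and the products $ab$ add up to $\gamma$.

Let $S$ be the graded ring of such a singularity. Its weighted blowing-up has only toric singularities. So its geometric genus is the dimension of the part of $H^2_{\mathfrak m}(S)$ of non-negative degree (see Watanabe \cite{Wat} for the cohomology of normal graded rings). By graded duality, this is the number of pairs of positive integers $(i,j)$ with
$$
\frac{i}{2a+1}+\frac{j}{2b+1}\leq\frac12.
$$
Such a pair has $i\leq a$ and $j\leq b$, and then $(a+1-i,b+1-j)$ violates the inequality. So the geometric genus is at most $ab/2$. It vanishes for $ab\leq2$.

Proposition \ref{criterion} now gives $\gamma-1\leq\gamma/2$, so $\gamma\leq2$. Then all geometric genera vanish, and $\gamma=1$.

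(3)$\Rightarrow$(2). By the main theorem of \cite{KS}, the surface $X$ contains the thirty curves described there, and these include a double Kummer pencil.

(2)$\Rightarrow$(1). The disjoint divisors $2C_i+\sum_jE_{ij}$ are fibers of a genus-one fibration $x:X\ra\PP^1$. The divisors $2C'_j+\sum_iE_{ij}$ are fibers of a second one, $y:X\ra\PP^1$. The two fiber classes have intersection number two, so $k(X)$ has degree two over $k(x,y)$. Choose the coordinates so that none of these fibers lies at infinity. Let $f(x)$ and $g(y)$ be the quartic polynomials vanishing on them. The divisor of $fg$ on $X$ is divisible by two, and $\Pic(X)$ is torsion-free. Hence $fg=z^2$ for some $z\in k(X)$. Since $z\notin k(x,y)$, the surface $X$ is birational to the multiplicative covering \eqref{cover}.
\end{proof}

%===========================================================
\section{Finite group schemes and the cuspidal cubic}
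\label{Cuspidal}

Now let $p\geq0$, and write $C=\Spec k[u^{-2},u^{-3}]\cup\Spec k[u]$. By Bombieri and Mumford (\cite{BM}, Proposition 6), the group scheme $\Aut_C$ consists of the substitutions
$$
\begin{array}{lll}
u\mapsto a_0+a_1u+a_2u^2+a_4u^4,& a_2^4=a_4^2=0&(p=2),\\
u\mapsto a_0+a_1u+a_3u^3,& a_3^3=0&(p=3),\\
u\mapsto a_0+a_1u&&(p\neq2,3),
\end{array}
$$
with $a_1$ invertible. Thus $\Aut_C=\GG_a\rtimes U\rtimes\GG_m$, with $U$ infinitesimal and unipotent. The identity component of $\Aut_{C\times C}$ is $\Aut_C\times\Aut_C$ (\cite{BSU}, Section 4.2). The remaining automorphisms interchange the factors.

\begin{lemma}
\label{rational}
If a finite group scheme $H$ acts diagonally on $\PP^1\times D$, where $D$ is a rational curve, then the quotient is a rational surface.
\end{lemma}

\begin{proof}
The geometric generic fiber of $D\ra D/H$ is a homogeneous space $H/H'$ (Brion \cite{Bri}, Corollary 2.5). So the geometric generic fiber of $(\PP^1\times D)/H\ra D/H$ is the normal rational curve $\PP^1/H'$. Now apply Tsen's Theorem.
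\end{proof}

We will also use the following remark. A Weierstrass equation over $k[t]$ whose coefficient of index $i$ has degree at most $i$ defines a sextic in $\PP(1,1,2,3)$. Its smooth models therefore have $p_g=0$. We call such an equation \emph{small}.

\begin{proposition}
\label{connected}
Let $H\subset\Aut_{C\times C}$ be infinitesimal, and suppose that a smooth model of $(C\times C)/H$ has $p_g>0$. Then its minimal model $Y$ is a K3 surface, and one of the following holds.
\begin{enumerate}
\item We have $p=2$, the group scheme $H$ has order two, and $\sigma(Y)\leq3$.
\item We have $p=2$ and $H=\mu_4$. The second projection induces the quasielliptic fibration $\eta^2=\xi^3+t^3(t+1)^2\xi$, with reducible fibers $\III^*,\III^*,\I_2^*$, and $\sigma(Y)=1$.
\item We have $p=3$ and $H=\mu_3$. The second projection induces the quasielliptic fibration $\eta^2=\xi^3+(t^2-1)^4$, with reducible fibers $\IV^*,\IV^*,\IV^*,\IV$, and $\sigma(Y)=1$.
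\end{enumerate}
All three cases occur.
\end{proposition}

\begin{proof}
By Lemma \ref{rational}, the action extends to the normalization of neither factor. So $H\neq1$ and $p\in\{2,3\}$. The quotient of $C$ by a non-trivial action of height one is $\PP^1$, because $u^{-p}$ is regular at the cusp. In the first two cases of Lemma \ref{lie} for $\Lie(H)$, we could therefore divide by the Frobenius kernel and apply Lemma \ref{rational}.

So $\Lie(H)$ is a line, and $H$ acts faithfully on both factors. Its coordinate ring has one generator, and its subgroup schemes are the iterated Frobenius kernels. Moreover, $H$ is a semidirect product of a unipotent and a diagonalizable group scheme (\cite{DG}, Chapter IV, \S2, No.\ 3). Hence it is unipotent, or it is $\mu_q$ for a power $q$ of $p$.

\emph{Order two.} After affine substitutions, $H$ is given by the vector field $(u^4+au^2+\tau u)\partial_u+(v^4+bv^2+\tau v)\partial_v$. With $x=u^2$ and $y=v^2$, the quotient is birational to
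\begin{equation}
\label{plane}
z^2=x^4y+xy^4+a^2x^2y+b^2xy^2+\tau^2xy.
\end{equation}
This is rational for $a=b=\tau=0$. Otherwise it is birational to a K3 surface with $\sigma\leq3$, by \cite{Sch} for $\tau=0$ and by \cite{KS}, Section 3 for $\tau\neq0$.

\emph{The multiplicative case with $q\geq3$.} On each factor, the vector field of $\mu_p\subset\mu_q$ is $P(u)\partial_u$ with $P'$ a non-zero constant. Its zeros on the affine line are simple, hence fixed by $\mu_q$. Take one as origin, and let $\chi$ be the character of its tangent space. We can choose Weierstrass coordinates $\xi,\eta$ that are eigenfunctions of weights $2\chi,3\chi$. By faithfulness $\chi$ has order $q$. So the Weierstrass coefficient of index $i$ vanishes unless $q$ divides $i$. The equation cannot be $\eta^2=\xi^3$, for then the action extends to the normalization. This leaves
$$
\eta^2=\xi^3+\xi\quad(q=4),\qquad \eta^2=\xi^3+1\quad(q=3).
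$$
Write $\xi_2,\eta_2$ for the coordinates on the second factor, and let $\theta$ be an eigenfunction on it of weight $-\chi$, where $\chi$ refers to the first factor. The quotient has the Weierstrass coordinates $\theta^2\xi$ and $\theta^3\eta$.

For $q=4$ put $t=\xi_2^2$. We may take $\theta=\eta_2$ or $\eta_2^3$, and $\eta_2^4=t(t+1)^2$. For $q=3$ put $t=\eta_2$. We may take $\theta=\xi_2$ or $\xi_2^2$, and $\xi_2^3=t^2-1$. In both cases the first choice gives a small equation. The second gives the equations in (2) and (3), which are minimal and define K3 surfaces. Their fibers are found with Tate's algorithm (see \cite{Ito92}, \cite{Ito94}). The trivial lattices have discriminants $-2^4$ and $-3^4$, and $\xi=0$ gives a section of order $p$. So $\sigma(Y)=1$.

\emph{The unipotent case of order greater than two.} We show that it does not occur. Let $N\subset H$ be the subgroup scheme acting by translations on the first factor. Then $H/N\subset U$ is non-trivial, and we claim that it has order $p$. This is clear for $p=3$. If it failed for $p=2$, the coordinate ring of $H/N$, which has one generator, would be $k[a_2]/(a_2^4)$, with $a_4=ca_2^2+c'a_2^3$. Composition of substitutions adds the $a_2$, and adds the $a_4$ up to the term $a_2\tilde a_2^2$. This term would equal $c'(a_2^2\tilde a_2+a_2\tilde a_2^2)$, which is absurd.

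So $N$ is the unique subgroup scheme of index $p$, and it acts by translations on both factors. Let $p^r$ be its order. If $r=0$ then $p=3$, and the vector field is $u^3\partial_u+v^3\partial_v$ in suitable coordinates. The quotient $z^3=x^{-2}-y^{-2}$ is rational.

Let $r\geq1$. Then $N=\{(t,\psi(t))\mid t^{p^r}=0\}$ for an additive polynomial $\psi$ of degree at most $p^{r-1}$. Its invariants in $k[u,v]$ are generated by $x=u^{p^r}$ and $w=v-\psi(u)$. Let $\epsilon$ be an additive coordinate on $H/N=\alpha_p$. Then $H$ acts by
$$
u\mapsto u+t_1+\epsilon P(u),\qquad v\mapsto v+t_2+\epsilon Q(v).
$$
Here each $t_i$ generates the maximal ideal of $\O_H$. The polynomials $P,Q\neq0$ are additive without linear term, of degree at most $4$ for $p=2$ and at most $3$ for $p=3$. So, up to a scalar, $H/N$ acts on $k[x,w]$ through a vector field
$$
\delta=\partial_x+(Q(w)+h(x))\partial_w,
$$
where we have rescaled $Q$. The polynomial $h(u^{p^r})$ is a linear combination of $Q(\psi(u))$, $P(u)$ and $1$. Thus $\deg h\leq2$ for $p=2$, and $\deg h\leq1$ for $p=3$. For $p=2$, the relation $\delta^2=0$ gives $h'=0$. In both cases $h$ has a primitive $\tilde h$ of the form $\beta x^3+\gamma x$, respectively $\beta x^2+\gamma x$.

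The field of invariants is generated by $x^p$, $w^p$ and $z=w-xQ(w)-\tilde h(x)$. Raising this expression to the $p$-th power gives the relation among them. If $\beta=0$, it is linear in $x^p$, so the field is rational. If $\beta\neq0$, it is a small Weierstrass equation over $k[w^p]$. Either way $p_g=0$.
\end{proof}

\begin{theorem}
\label{cuspidal}
A K3 surface $X$ is birational to $(C\times C)/G$ for some finite subgroup scheme $G\subset\Aut_{C\times C}$ if and only if it is supersingular, with $p=2$ and $\sigma\leq3$, or with $p=3$ and $\sigma=1$.
\end{theorem}

\begin{proof}
These surfaces occur, by \cite{KS}, Theorem 5.2 and by Proposition \ref{connected} together with (F3).

Conversely, let $H$ be the identity component of $G$, and $\Gamma=G(k)$. The surface $(C\times C)/H$ dominates $X$ separably, so Proposition \ref{connected} applies. The group $\Gamma$ acts faithfully on the K3 surface $Y$, and $Y/\Gamma$ is birational to $X$. The regular $2$-form of $X$ pulls back to a form without zeros on $Y$. Hence $\Gamma$ is symplectic, and no element $\gamma\neq1$ fixes a curve of $Y$ pointwise.

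The same holds for curves on $C\times C$. Indeed, both projections induce genus-one fibrations on $Y$. Each curve is horizontal for one of them, and so gives a curve on $Y$.

We claim that $\Gamma$ has no element $\gamma$ of order $p$. An involution interchanging the factors fixes a graph pointwise. So $\gamma$ is a translation. It is non-trivial on both factors, because otherwise it fixes a component of the singular locus pointwise. We go through the three cases of Proposition \ref{connected}.

In case (1), regard \eqref{plane} as a sextic double plane. Its dualizing sheaf is trivial, and it is smooth at the generic point of the line at infinity. So the $2$-form of $Y$ does not vanish along this line, which is therefore a curve on $Y$. But $\gamma$ translates $x$ and $y$, hence fixes it pointwise.

In case (2), $\gamma$ exchanges the two $H$-fixed points on the first factor, hence the zero section and the section $(0,0)$. It preserves the fiber $\I_2^*$ at $t=1$. The cubic in Tate's algorithm for this fiber is $T(T+1)^2$, and $(0,0)$ belongs to the simple root. So the two sections meet simple components attached to the same double component. Hence $\gamma$ preserves each of the three double components, and has two fixed points on the middle one. Having order $p$, it fixes this curve pointwise.

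In case (3), $\gamma$ permutes the three fibers $\IV^*$, and acts on the base with a single fixed point. The minimal model of $Y/\gamma$ is thus quasielliptic with at most two reducible fibers. In characteristic three these have at most nine components \cite{Ito92}, so the Picard number is at most $18$. But this surface is unirational, is separably dominated by $Y$, and separably dominates $X$. Since $p\neq2$, it is a supersingular K3 surface. This contradiction proves the claim.

So $|\Gamma|$ is prime to $p$. Then $X$ is the minimal resolution of $Y/\Gamma$, and the exceptional curves span a lattice of discriminant prime to $p$. After tensoring with $\ZZ_p$, this lattice is a unimodular orthogonal summand of $\Pic(X)$. Pullback identifies its complement with $(\Pic(Y)\otimes\ZZ_p)^\Gamma$, multiplying the form by the unit $|\Gamma|$. The latter lattice is an orthogonal summand of $\Pic(Y)\otimes\ZZ_p$. Therefore $\sigma(X)\leq\sigma(Y)$.
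\end{proof}

%===========================================================
\end{document}
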